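\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}
\numberwithin{thm}{section}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}

\title{Grounded Lipschitz functions on nonamenable graphs\\ need not be flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An integer-valued $M$-Lipschitz function on an infinite graph is grounded if it vanishes outside a given finite set. On a regular tree, a uniformly chosen such function has bounded fluctuations. We ask which large-scale geometries force this behavior. For an infinite finitely presented group and any $M$, we prove that the fluctuations are bounded on every bounded-degree graph quasi-isometric to the group if and only if the group has infinitely many ends. Thus neither transience nor nonamenability suffices, and flatness can fail on expanders. The largest possible variance at the center of a domain of radius $k$ has order $\log k$ for one-ended nonamenable groups and order $k/\log k$ for $\Z^d$, $d\ge2$. In contrast, for $M=1$ the variance is bounded on every nonamenable Cayley graph.
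\end{abstract}

\section{Introduction}

This paper asks which feature of a tree makes its random Lipschitz functions flat. Let $G$ be an infinite connected graph of bounded degree and let $M\ge1$ be an integer. A function $f\colon V(G)\to\Z$ is \emph{$M$-Lipschitz} if its values at the two ends of each edge differ by at most $M$. For a finite set $\Lambda$ of vertices, let $L_M(G,\Lambda)$ be the set of $M$-Lipschitz functions that vanish outside $\Lambda$. We call $G$ \emph{$M$-flat} if, for $f$ uniform in $L_M(G,\Lambda)$, the variance of $f(v)$ is bounded uniformly in $\Lambda$ and $v$. For example, $\Z$ is not $M$-flat, since there $f$ is a random walk bridge.

Peled, Samotij and Yehudayoff~\cite{PSYtree} proved that on a $d$-ary tree grounded at its leaves, the value at the root has doubly exponential tails for every $M$. More general trees are treated in~\cite{LT,HS,AB}. Flatness is also known, under restrictions on $M$, for sufficiently good expanders~\cite{PSYexp,KLP} and for lattices of high dimension~\cite{Pel}. All of this agrees with the Gaussian free field, whose variance is the effective resistance to the boundary. The comparison suggests that transience should keep the fluctuations bounded, or at least that nonamenability should. (A graph is \emph{nonamenable} if the boundary of every finite set has size at least a fixed multiple of the size of the set.) Heller and Spinka~\cite{HS} gave a transient graph with unbounded fluctuations, but its degrees are unbounded.

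We show that both implications are false for bounded degrees, and we identify the property that replaces them. Two graphs are \emph{quasi-isometric} if some map from one to the other distorts distances by at most fixed multiplicative and additive constants and has image within bounded distance of every vertex. Among graphs of bounded degree, this relation preserves transience and nonamenability. The number of \emph{ends} of a graph is the supremum of the number of infinite components left after deleting a finite set. A Cayley graph of an infinite group has one, two or infinitely many ends. We refer to~\cite{DK} for standard facts of this kind. Our main result is the following.

\begin{thm}\label{thm:main}
Let $H$ be a Cayley graph of an infinite finitely presented group and let $M\ge1$. Every bounded-degree graph quasi-isometric to $H$ is $M$-flat if and only if $H$ has infinitely many ends.
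\end{thm}

Both directions are quantitative. The first extends the doubly exponential bound of~\cite{PSYtree}, and needs no group.

\begin{thm}\label{thm:many}
Suppose that $G$ has degrees at most $\Delta$ and that deleting any ball of radius $r$ leaves at least three infinite components. There is $C=C(\Delta,r)$ such that for all $M$, $\Lambda$, $v$ and all integers $j\ge1$, a uniform $f\in L_M(G,\Lambda)$ satisfies
\[
\Pr(|f(v)|\ge CjM)\le \exp(-2^j).
\]
\end{thm}

\begin{thm}\label{thm:one}
Let $H$ be a Cayley graph of a one-ended finitely presented group and let $M\ge1$. There are a regular graph $G$ quasi-isometric to $H$, a vertex $v_0$ and constants $c,C>0$ with the following property. If $k$ is large, $\Lambda$ contains the ball of radius $k$ around $v_0$, and $f$ is uniform in $L_M(G,\Lambda)$, then
\[
\max_t\Pr(f(v_0)=t)\le \frac{C}{\sqrt{\log k}}\qquad\text{and}\qquad \Var f(v_0)\ge c\log k.
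\]
If $H=\Z^d$ with $d\ge2$, then $\log k$ may be replaced by $k/\log k$ in both bounds.
\end{thm}

Taking $H$ to be a Cayley graph of a hyperbolic surface group gives a nonamenable graph that is not $M$-flat. Taking $H=\Z^d$ gives, in every dimension, a variance within a logarithmic factor of that on $\Z$. Both rates are optimal.

\begin{thm}\label{thm:upper}
Let $H$ be as in Theorem~\ref{thm:one} and let $G$ be any bounded-degree graph quasi-isometric to $H$. Suppose that $\Lambda$ has $n\ge16$ vertices and a connected complement. For $f$ uniform in $L_M(G,\Lambda)$ and every $v$,
\[
\Var f(v)\le C(G,M)\cdot
\begin{cases}
\log\log n&\text{if $H$ is nonamenable},\\
n^{1/d}/\log n&\text{if $H=\Z^d$}.
\end{cases}
\]
\end{thm}

The construction also has a finite version. It shows that the bounds of~\cite{PSYexp} on the value at each vertex do not extend to all expanders.

\begin{cor}\label{cor:expander}
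For every $M\ge1$ there are $d$, $C$ and a family of $d$-regular expanders with the following property. Each member, with $n$ vertices, has a vertex $v_0$ such that a uniform $M$-Lipschitz function $f$ with $f(v_0)=0$ satisfies
\[
\max_t\Pr(f(u)=t)\le \frac{C}{\sqrt{\log\log n}}
\]
for all but at most $\sqrt n$ vertices $u$.
\end{cor}

Our last result is that expansion does suffice in the presence of symmetry, at least for $M=1$. Together with Theorem~\ref{thm:one}, it shows that $1$-flatness is not a quasi-isometry invariant.

\begin{thm}\label{thm:cayley}
Let $H$ be a Cayley graph of a finitely generated nonamenable group, and let $\lambda<1$ be the spectral radius of simple random walk on $H$. For all $\Lambda$ and $v$, a uniform $f\in L_1(H,\Lambda)$ satisfies $\Var f(v)\le 6/(1-\lambda)$.
\end{thm}

The proof of Theorem~\ref{thm:one} has three steps. First, we divide $H$ into concentric shells and replace its vertices and edges by bounded gadgets, which favor integer heights in even shells and half-integer heights in odd shells. Second, a comparison with Bernoulli percolation shows that a shell is likely to contain a closed wall of constant height. Third, the function may be reflected inside each wall, so the steps between walls have independent signs. Parity prevents these steps from vanishing, and the heights of the walls perform a random walk.

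Several ingredients come from earlier work. The proof of Theorem~\ref{thm:many} follows the scheme of~\cite{PSYtree}, from unimodality through exponential decay to doubly exponential decay. Reflections of height functions appear in~\cite{BHM} and are developed in~\cite{CAP}. Common neighbors are used to create rigidity in the example of~\cite{HS}, and Karrila~\cite{Kar} derives localization from a comparison with percolation. The connectivity of cutsets is due to Babson and Benjamini~\cite{BB}, and we use Tim\'ar's proof~\cite{Tim}. Theorem~\ref{thm:cayley} combines the FKG property of absolute values~\cite{BHM,BKRS}, a coupling construction from~\cite{HJL}, and a spectral bound for factors of i.i.d.\ processes~\cite{LN}.

A related model is that of random graph homomorphisms to $\Z$, introduced in~\cite{BHM}. A simpler form of our construction applies to it; see Remark~\ref{rem:hom}.

We close the introduction with some questions that we have not settled. We do not know whether Theorem~\ref{thm:cayley} holds for $M\ge2$, or whether finite presentation is needed in Theorem~\ref{thm:main}. Also, the graph in Theorem~\ref{thm:one} depends on $M$. It would be interesting to decide whether a fixed nonamenable graph of bounded degree is $M$-flat for all large $M$.

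\section{From branching to doubly exponential tails}

We write $B(v,r)$ for the ball of radius $r$ around $v$, and $\partial W$ for the set of vertices outside $W$ that have a neighbor in $W$. A \emph{boundary edge} of $W$ is an edge with exactly one end in $W$. In this section we prove Theorem~\ref{thm:many}, after introducing a tool that is used throughout the paper.

\subsection{Reflections}

Suppose that the vertices of a finite graph are partitioned into \emph{blocks}, each an independent set whose members have the same neighbors. Outside Section~\ref{sec:walls}, all blocks are single vertices. Given $f$, the \emph{interval} of a block $B$ is $[\min_Bf,\max_Bf]$. Let $\ell_B$ be its length and $c_B$ its center. Then $f$ is $M$-Lipschitz if and only if all adjacent blocks satisfy
\[
|c_B-c_{B'}|\le M_{BB'}:=M-(\ell_B+\ell_{B'})/2.
\]
For $s\in\frac12\Z$, call two adjacent blocks \emph{$s$-tied} if $|c_B-s|+|c_{B'}-s|>M_{BB'}$. The components of this relation are the \emph{$s$-clusters}. To \emph{reflect} a set about $s$ is to replace $f$ by $2s-f$ on it.

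\begin{claim}\label{clm:reflect}
Let $f$ be $M$-Lipschitz. The centers of two $s$-tied blocks lie strictly on the same side of $s$. Reflecting a union of $s$-clusters about $s$ gives an $M$-Lipschitz function with the same lengths and the same $s$-clusters.
\end{claim}

\begin{proof}
If $s$ lies weakly between $c_B$ and $c_{B'}$, then $|c_B-s|+|c_{B'}-s|=|c_B-c_{B'}|\le M_{BB'}$. A reflection preserves every $\ell_B$ and every $|c_B-s|$. If exactly one of two adjacent blocks is reflected, then they are not tied, and their constraint holds by the triangle inequality.
\end{proof}

\subsection{Unimodality and monotonicity}

Fix $G$, $M$ and $\Lambda$, and let $m=M+1$. For a set $W$ with finite boundary and for $\psi\colon\partial W\to\Z$, let $Z_W(\psi)$ count the functions on $W\cup\partial W$ that equal $\psi$ on $\partial W$, vanish on $W\setminus\Lambda$, and are $M$-Lipschitz on the edges that meet $W$. An integer $t$ also denotes a constant function. For $t\ge0$, set
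\[
\rho_W(t)=Z_W(t+m)/Z_W(t),
\]
with $\rho_W(t)=0$ if $Z_W(t)=0$. Let $\Pr_{W,t}$ be the uniform measure on the functions counted by $Z_W(t)$. When working with it, we identify $\partial W$ to one vertex and $W\setminus\Lambda$ to another, the \emph{ground}. These functions form a distributive lattice, so $\Pr_{W,t}$ satisfies the FKG inequality.

\begin{claim}\label{clm:ratio}
Let $t\ge0$.
\begin{enumerate}
\item[(i)] If $Z_W(t)>0$, then $1-\rho_W(t)$ is the $\Pr_{W,t}$-probability that $\partial W$ and the ground lie in the same $(t+m/2)$-cluster.
\item[(ii)] If $\psi\ge t$ pointwise, then $Z_W(\psi+m)\le\rho_W(t)Z_W(\psi)$.
\end{enumerate}
In particular, $\rho_W$ is nonincreasing and at most $1$.
\end{claim}

\begin{proof}
Let $s=t+m/2$. In a function counted by $Z_W(t+m)$, the ground and $\partial W$ are on opposite sides of $s$. Reflecting the $s$-cluster of $\partial W$ is therefore a bijection onto the functions counted by $Z_W(t)$ in which they lie in different $s$-clusters. This proves (i).

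For (ii), we use Daykin's inequality~\cite{Day}: $|\mathcal A||\mathcal B|\le|\mathcal A\vee\mathcal B||\mathcal A\wedge\mathcal B|$ for finite subsets of a distributive lattice. Let $\mathcal A$ consist of the functions counted by $Z_W(\psi+m)$, lowered by $m$, and let $\mathcal B$ consist of those counted by $Z_W(t)$. A maximum equals $\psi$ on $\partial W$ and $0$ on the ground. A minimum equals $t$ on $\partial W$ and $-m$ on the ground. Hence
\[
Z_W(\psi+m)Z_W(t)\le Z_W(\psi)Z_W(t+m).
\]
If $Z_W(t)=0$, then $Z_W(\psi+m)=0$ as well, as one sees by considering $\min(f,t)$.
\end{proof}

\subsection{A recursive inequality}

Assume now the hypothesis of Theorem~\ref{thm:many}. A \emph{branch at $v$} is either an infinite component of $G\setminus B(v,r)$ or the set $V(G)\setminus\{v\}$. Its boundary has at most $b=\Delta^{r+1}$ vertices.

Let $W$ be an infinite component of $G\setminus B(v,r)$ and choose $u\in W$ at distance $2r+2$ from $v$. Then $B(u,r)\subset W$. The complement of $W$ is connected, so it lies in one component of $G\setminus B(u,r)$. At least two other infinite components therefore lie in $W$. We repeat this argument $2b+1$ times, and put $q=2\cdot4^b$ and $R=(2b+1)(2r+2)+r$. It follows that every branch $W$ at $v$ contains disjoint branches $W_1,\dots,W_q$ whose boundaries lie in
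\[
D=(W\cap B(v,R))\setminus(W_1\cup\dots\cup W_q).
\]

A geodesic to $v$ joins each vertex of $W\cap B(v,R)$ to $\partial W$ within $B(v,R)$, in at most $R$ steps. So under $\Pr_{W,t}$ we have $f\ge t-MR$ on $D$. Also, $\rho_W(t)=0$ for $t\ge MR$ unless $W\cap B(v,R)\subset\Lambda$.

\begin{claim}\label{clm:recursion}
If $t\ge MR$ and $Z_W(t)>0$, then
\begin{equation}\label{eq:recursion}
\rho_W(t)\le\E_{W,t}\prod_{i=1}^q\rho_{W_i}\Big(\min_{\partial W_i}f\Big).
\end{equation}
\end{claim}

\begin{proof}
We may assume that $D\subset\Lambda$. The remainder $W_0=W\setminus(D\cup W_1\cup\dots\cup W_q)$ also has its boundary in $D$. Summing over the $M$-Lipschitz functions $\psi$ on $D\cup\partial W$ that equal $t$ on $\partial W$, we have
\[
Z_W(t)=\sum_\psi\prod_{i=0}^qZ_{W_i}(\psi),\qquad Z_W(t+m)=\sum_\psi\prod_{i=0}^qZ_{W_i}(\psi+m).
\]
Every nonzero term of the second sum has $\psi\ge t-MR\ge0$. Apply Claim~\ref{clm:ratio}(ii) to each factor, and use $\rho_{W_0}\le1$.
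\end{proof}

\subsection{Exponential decay}

\begin{lemma}\label{lem:alpha}
There is $\alpha=\alpha(\Delta,r)<1$ such that $\rho_W(MR)\le\alpha$ for every branch $W$.
\end{lemma}

\begin{proof}
Let $\varepsilon=\min\{1/q,\,2^{-1-\Delta^{R+1}}\}$ and $\alpha=1-\varepsilon$. We use induction on $|W\cap\Lambda|$. Put $t=MR$, $s=t+m/2$ and $T=W\cap B(v,R)$. We may assume that $Z_W(t)>0$ and $T\subset\Lambda$, since otherwise $\rho_W(t)=0$. In particular, the inductive assumption applies to $W_1,\dots,W_q$.

We work under $\Pr_{W,t}$. Let $E$ be the event that the $s$-cluster of the ground meets $T$. This cluster is formed by the edges $xy$ with $f(x)+f(y)<2s-M$, so $E$ is decreasing.

\medskip\noindent
\textbf{Case 1: $\Pr(E)\ge1/2$.}
If $f(x)>t$, then the $t$-cluster of $x$ contains neither the ground nor $\partial W$, and may be reflected. Thus $\Pr(f(x)\le t)\ge1/2$ for all $x$. By the FKG inequality,
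\[
\Pr(E\text{ holds and }f\le t\text{ on }T)\ge2^{-1-|T|}\ge\varepsilon.
\]
Any two adjacent vertices with values at most $t$ are $s$-tied, as $m>M$. On this event, therefore, $\partial W$ lies in the $s$-cluster of the ground. Claim~\ref{clm:ratio}(i) gives $\rho_W(t)\le\alpha$.

\medskip\noindent
\textbf{Case 2: $\Pr(E)<1/2$.}
Let $x\in T$. Two $t$-tied vertices below $t$ are also $s$-tied. So if $f(x)<t$ and $E$ fails, then the $t$-cluster of $x$ avoids the ground and $\partial W$, and may be reflected. This gives
\[
1/2<\Pr(E^c)\le\Pr(f(x)\ge t)+\Pr(f(x)>t),
\]
and hence $\Pr(f(x)\ge t)\ge1/4$. Let $N$ be the number of $i\in\{1,\dots,q\}$ such that $f\ge t$ on $\partial W_i$. By the FKG inequality, $\E N\ge q4^{-b}=2$. Since $\varepsilon N\le1$, inequality~\eqref{eq:recursion} and the inductive assumption give
\[
\rho_W(t)\le\E\,\alpha^N\le1-\varepsilon\,\E N/2\le\alpha.\qedhere
\]
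\end{proof}

\subsection{The tail bound}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $\rho(t)$ be the supremum of $\rho_W(t)$ over all branches. By~\eqref{eq:recursion}, $\rho(t+MR)\le\rho(t)^2$ for $t\ge0$. Hence $\rho((j+1)MR)\le\alpha^{2^j}$ by Lemma~\ref{lem:alpha}. For $v\in\Lambda$ and $W=V(G)\setminus\{v\}$, the number $Z_W(t)$ is proportional to $\Pr(f(v)=t)$. Summing over $t\ge(j+1)MR$ and using symmetry, we obtain
\[
\Pr\big(|f(v)|\ge(j+1)MR+m\big)\le\alpha^{2^j}.
\]
It remains to replace $j$ by $j+j_0$, where $\alpha^{2^{j_0}}\le1/e$.
\end{proof}

\section{From walls to a random walk}\label{sec:walls}

In this section we prove Theorems~\ref{thm:one} and~\ref{thm:main} and Corollary~\ref{cor:expander}. Let $H$ be as in Theorem~\ref{thm:one}, with degree $\Delta$ and a fixed vertex $o$. By finite presentation, there is $\kappa\ge3$ such that every cycle is a sum modulo $2$ of cycles of length at most $\kappa$. We call the latter \emph{short}.

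\subsection{Percolation in a shell}

\begin{claim}[\cite{BB,Tim}]\label{clm:cutset}
If $U$ and its complement are both connected, then any two boundary edges of $U$ are linked by a sequence of boundary edges in which consecutive ones lie on a common short cycle.
\end{claim}

\begin{proof}
Split the boundary edges into two nonempty classes. Some cycle uses exactly one edge of each class. Writing it as a sum of short cycles, we find a short cycle that uses an odd number of edges of the first class. It uses an even number of boundary edges in all, so it also meets the second class.
\end{proof}

In \emph{$p$-percolation}, all vertices and edges are open independently with probability $p$. A set $C\not\ni o$ \emph{surrounds} $o$ if the component of $o$ in $H\setminus C$ is finite.

\begin{lemma}\label{lem:perc}
There are $p<1$ and radii $1=r_1<r_2<\cdots$ with
\begin{equation}\label{eq:radii}
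r_{i+1}\le r_i+C\log|B(o,r_i)|
\end{equation}
such that, for each $i$, with probability at least $1/2$ the shell $A_i=B(o,r_{i+1})\setminus B(o,r_i)$ contains a connected open subgraph that surrounds $o$.
\end{lemma}

\begin{proof}
Call $x$ \emph{bad} if a vertex or an edge within $B(x,\kappa)$ is closed. Vertices at mutual distance more than $2\kappa$ are bad independently. We may thus fix $p<1$ so that any $n$ given vertices are all bad with probability at most $(2\Delta)^{-n}$. Given $r=r_i$, let
\[
n=\lceil\log_2|B(o,r+\kappa+1)|\rceil+1\qquad\text{and}\qquad r_{i+1}=r+2\kappa+n.
\]
With probability at least $1/2$, no path of $n$ bad vertices starts in $B(o,r+\kappa+1)$. Assume that this is so.

Let $X$ be the set of vertices reached from $o$ by paths whose vertices outside $B(o,r+\kappa)$ are all bad. Then $B(o,r+\kappa)\subset X\subset B(o,r+\kappa+n-1)$. Let $U$ be the union of $X$ and the finite components of its complement. The set $U$ is finite and connected, and its complement is connected because $H$ has one end. Each $y\in\partial U$ is adjacent to $X$, so it is not bad and $B(y,\kappa)\subset A_i$. By Claim~\ref{clm:cutset}, the union of these balls is a connected open subgraph, and it surrounds $o$.
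\end{proof}

\subsection{The construction}

Give $x\in V(H)$ the \emph{type} $\tau(x)=1$ if it lies in a shell $A_i$ with $i$ odd, and $\tau(x)=0$ otherwise. Let $K$ and $a$ be large integers, to be chosen below. The graph $G_0$ is built as follows.
\begin{itemize}
\item A vertex $x$ of type $0$ becomes a set $V_x$ of one vertex. We put $P_x=\emptyset$.
\item A vertex $x$ of type $1$ becomes a complete bipartite graph with sides $V_x$ and $P_x$, of sizes $a$ and $Ma$.
\item An edge $e=xy$ becomes an independent set $V_e$ of $K$ vertices, each joined to all of $V_x\cup V_y$.
\end{itemize}
The graph $G_0$ has bounded degree and is quasi-isometric to $H$. Let $v_0$ be the vertex of $V_o$. The vertices \emph{over} a set $X\subset V(H)$ are those of $V_x\cup P_x$ for $x\in X$, and those of $V_e$ for the edges $e$ that meet $X$.

Fix $N\ge1$. Let $G'$ be any finite connected graph that contains all the vertices over $B(o,2r_{N+1})$, each with exactly the neighbors it has in $G_0$. Let $f$ be a uniform $M$-Lipschitz function on $G'$. Until the end of the proof of Lemma~\ref{lem:walk}, functions are taken modulo additive constants, and only the shells $A_1,\dots,A_N$ are considered. Write $I_x$, $\ell_x$ and $c_x$ for the interval of $V_x$, its length and its center, and write $\ell_e$ for the length of the interval of $V_e$.

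\subsection{Rigidity}

The next lemma dictates the choice of $K$.

\begin{lemma}\label{lem:edge}
Let $K$ be large in terms of $M$ and $p$, and let $e=xy$ be an edge within a shell. Condition on $\ell_z$ for all vertices $z$ of the shells and on $\ell_{e'}$ for all other edges $e'$ within shells. If $\ell_x=\ell_y=\tau\in\{0,1\}$, then $\ell_e=2M-\tau$ with conditional probability at least $p$, and this event implies that $I_x=I_y$.
\end{lemma}

\begin{proof}
Delete $V_e$, and take the conditioned sets $V_z$ and $V_{e'}$ as blocks, with all other blocks single vertices. For $j\in\Z$, let $n_j$ be the number of $M$-Lipschitz functions on this graph with the prescribed lengths and with $c_x-c_y=j$.

Let $j\ne0$ and $s=c_y+j/2\in\frac12\Z$. The blocks $V_x$ and $V_y$ lie in different $s$-clusters, and reflecting the cluster of $V_x$ makes $c_x=c_y$. This map is injective, because $s$ and the cluster can be read from the image. Hence $n_j\le n_0$.

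Put $w=2M+1-\tau\ge2$. Given a function counted by $n_j$, each vertex of $V_e$ ranges over $\max(w-|j|,0)$ consecutive integers. Thus $\ell_e=w-1$ exactly when $j=0$ and both extreme values are used. The probability of this is at least
\[
\frac{w^K-2(w-1)^K}{w^K+4M(w-1)^K},
\]
which tends to $1$ as $K\to\infty$.
\end{proof}

Having fixed $K$, we choose $a$.

\begin{lemma}\label{lem:vertex}
Let $a$ be large in terms of $M$, $\Delta$, $K$ and $p$, and let $x$ be a vertex of a shell. Conditioned on $\ell_z$ for all other vertices $z$ of the shells, $\ell_x=\tau(x)$ with probability at least $p$.
\end{lemma}

\begin{proof}
We may assume that $\tau(x)=1$. Now the only blocks that need not be single vertices are the conditioned sets $V_z$. Let $Y$ be the set of neighbors of $V_x$ outside $P_x$, so that $|Y|=\Delta K$.

For $0\le\ell\le2M$, let $n_\ell$ count the following pairs, modulo a common additive constant. A pair consists of an $M$-Lipschitz function on $G'\setminus(V_x\cup P_x)$ with the prescribed lengths, and an interval $I$ of length $\ell$ with integer ends, all of whose points are within $M$ of all the values on $Y$. The number $u_\ell$ of extensions of a pair to $V_x\cup P_x$ with $I_x=I$ depends only on $\ell$, and
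\[
u_\ell\le\big((\ell+1)(2M+1-\ell)^M\big)^a,\qquad u_1=(2^a-2)(2M)^{Ma}.
\]
The function $\log(\ell+1)+M\log(2M+1-\ell)$ is strictly concave, and its derivative vanishes at $\ell=1$. So $u_\ell/u_1\to0$ as $a\to\infty$ for each $\ell\ne1$. The conditional probability that $\ell_x=\ell$ is proportional to $n_\ell u_\ell$. It therefore suffices to show that $n_\ell\le2^{\Delta K}n_1$.

For $\ell\ge2$, replacing $I$ by its lowest unit subinterval is injective. For $\ell=0$, regard $I=\{j\}$ as the value at a single vertex joined to $Y$. This vertex is not $j$-tied to anything. Reflect all the $j$-clusters that contain a vertex of $Y$ with value below $j$. All values on $Y$ now lie in $[j,j+M]$, so we may replace $I$ by $[j,j+1]$. The original pair is determined by the new one and by the subset of $Y$ that was reflected.
\end{proof}

A \emph{wall} in $A_i$ is a connected set $C\subset A_i$ that surrounds $o$ and on which $I_x$ is a constant interval of length $\tau(x)$. Its \emph{height} is the center of this interval. The height lies in $\Z$ if $i$ is even and in $\Z+\frac12$ if $i$ is odd.

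Reveal the lengths $\ell_x$ one at a time, and then the lengths $\ell_e$. By the two lemmas, we can couple $f$ with $p$-percolation on the shells so that $\ell_x=\tau(x)$ for every open vertex, and $I_x=I_y$ for every open edge $xy$ within a shell whose ends are open. By Lemma~\ref{lem:perc},
\begin{equation}\label{eq:walls}
\text{the indicators of ``$A_i$ has a wall'' dominate independent fair coins.}
\end{equation}

\subsection{Reflecting inside the walls}

\begin{lemma}\label{lem:walk}
If $u\in V(G')$ does not lie over $B(o,2r_{N+1})$, then $\Pr(f(v_0)-f(u)=t)\le3/\sqrt N$ for every $t$.
\end{lemma}

\begin{proof}
Condition on the lengths $\ell_x$ in the shells and on the set of edges $xy$ within shells for which $I_x=I_y$. These data determine which sets are walls. Choose one wall in each shell that has one, by a fixed rule, and call them $C_1,\dots,C_J$, from the inside out. Let $U_j$ be the component of $o$ in $H\setminus C_j$. We need two geometric facts.

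First, $U_j\subset B(o,2r_{N+1})$. Indeed, a vertex outside this ball lies on a bi-infinite geodesic, as does every vertex of an infinite Cayley graph. One of the two halves of the geodesic avoids $B(o,r_{N+1})$, so the vertex lies in an infinite component of $H\setminus C_j$.

Second, if $i<j$, then $C_i\subset U_j$ and $C_j\cap U_i=\emptyset$. The inclusion holds because some ball around $o$ contains $C_i$ and misses $C_j$. For the other statement, a geodesic ray from $o$ meets $C_j$ and never meets $C_i$ afterwards. So the connected set $C_j$ lies in an infinite component of $H\setminus C_i$.

Let $s_j$ be the height of $C_j$. Put $s_0=f(v_0)$, $s_{J+1}=f(u)$ and $\delta_j=s_{j-1}-s_j$. Every block adjacent to the set of vertices over $U_j$ is of the form $V_x$ with $x\in C_j$, and has center $s_j$. This set is therefore a union of $s_j$-clusters. Reflecting it about $s_j$ is an involution that preserves the conditioning. It negates $\delta_1,\dots,\delta_j$ and fixes the other increments.

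It follows that, given $|\delta_1|,\dots,|\delta_J|$ and $\delta_{J+1}$, the signs of the nonzero increments among $\delta_1,\dots,\delta_J$ are independent and uniform. If $C_{j-1}$ and $C_j$ lie in consecutive shells, then $\delta_j\in\Z+\frac12$, so $\delta_j\ne0$. Let $Y$ be the number of such $j$. By the Erd\H{o}s--Littlewood--Offord inequality~\cite{Erd}, the sum $f(v_0)-f(u)=\sum_j\delta_j$ takes any given value with conditional probability at most
\[
2^{-Y}\binom{Y}{\lfloor Y/2\rfloor}\le(Y+1)^{-1/2}.
\]
By~\eqref{eq:walls}, $Y$ dominates a binomial variable with parameters $\lfloor N/2\rfloor$ and $1/4$. Hence $\E(Y+1)^{-1}\le8/N$, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We first make $G_0$ regular. Let $d_0$ be odd and larger than all its degrees. From the complete graph on $d_0+2$ vertices, delete a path of two edges and a perfect matching of the other vertices. One vertex now has degree $d_0-1$ and the rest have degree $d_0$. Attach copies of this graph to the vertices of $G_0$, each by one edge at its exceptional vertex, until all degrees equal $d_0$. Call the result $G$. Every $M$-Lipschitz function extends to an ungrounded copy in the same number of ways, so deleting such copies does not change the law of $f$ elsewhere.

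Let $N$ be the largest integer with $5r_{N+1}\le k$. Identify the complement of $\Lambda$ to one vertex $u$, and delete the copies attached to vertices over $B(o,2r_{N+1})$. For large $k$, Lemma~\ref{lem:walk} applies to the resulting graph. It gives $\Pr(f(v_0)=t)\le3/\sqrt N$ for all $t$, and consequently $\Var f(v_0)\ge cN$. By~\eqref{eq:radii}, we always have $r_{i+1}\le Cr_i$, so $N\ge c\log k$. In $\Z^d$ we have $r_{i+1}\le r_i+C\log(2r_i)$, so $N\ge ck/\log k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $H$ has one end, use Theorem~\ref{thm:one}. If it has two, then it is quasi-isometric to $\Z$, which is not $M$-flat.

If $H$ has infinitely many ends, then by transitivity there is $r_0$ such that deleting any ball of radius $r_0$ leaves at least three infinite components. Let $\phi\colon G\to H$ be a quasi-isometry. For $r$ large, uniformly in $v$, each component of $G\setminus B(v,r)$ is mapped into a single component of $H\setminus B(\phi(v),r_0)$. Each infinite component of the latter graph contains infinitely many images, and the former graph has finitely many components. So at least three of them are infinite, and Theorem~\ref{thm:many} applies.
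\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:expander}]
The group $\mathrm{SL}_3(\Z)$ is finitely presented and has one end. Let $H$ be its Cayley graph for the elementary matrices, and let $H_q$ be the corresponding Cayley graph of $\mathrm{SL}_3(\Z/q\Z)$, for $q$ prime. The graphs $H_q$ are expanders~\cite{Lub}. A product of $k$ generators has entries at most $2^k$ in absolute value, so balls of radius $c\log q$ in $H_q$ and $H$ are isomorphic.

Copy the types to one such ball, use type $0$ elsewhere, and carry out the construction, including the step that makes the graph regular. Replacing vertices and edges by connected graphs of bounded size preserves expansion up to a constant factor. The number $n$ of vertices has order $q^8$. Apply Lemma~\ref{lem:walk} with $N=\lfloor c'\log\log n\rfloor$. If $c'$ is small, then at most $\sqrt n$ vertices lie over $B(o,2r_{N+1})$ or in the copies attached there.
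\end{proof}

\begin{remark}\label{rem:hom}
For homomorphisms to $\Z$, parity is built in. Keep the vertices of $H$ and the boundary edges of the balls $B(o,r_i)$, and replace each other edge by $K$ paths of length two. The resulting graph is bipartite, and reflections about integers preserve homomorphisms. In Lemma~\ref{lem:edge} we now have $j\in\{0,\pm2\}$, and $\ell_e=2$ with conditional probability at least $(2^K-2)/(2^K+2)$. Walls in consecutive shells have heights of different parities. So Lemma~\ref{lem:walk} holds for homomorphisms on bipartite $G'$, with the same proof.
\end{remark}

\section{From fences to a matching upper bound}

In this section we prove Theorem~\ref{thm:upper}. By quasi-isometry invariance, $G$ has one end, and its cycles are generated by cycles of length at most some $\kappa\ge3$. So Claim~\ref{clm:cutset} holds in $G$. Also, for some $h>0$ and all finite $A$,
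\begin{equation}\label{eq:iso}
|\partial A|\ge h|A|^{1-1/d},
\end{equation}
where $d=\infty$ in the nonamenable case. We may assume that $v\in\Lambda$ and that $n$ is large.

\subsection{Fences}

Let $Q=M(\kappa+3)$. A \emph{level} is a number $jQ+\frac12$ with $j\in\Z$, and its \emph{parity} is that of $j$. An edge is a \emph{cut} at level $s$ if its ends are not $s$-tied. Both ends then have values within $M$ of $s$. Hence cuts at different levels are at distance more than $\kappa$ from each other.

Let $F(x)$ be the distance from $f(x)$ to the nearest even level. The function $F$ determines the cuts and their parities, and it is unchanged by reflections about levels.

A \emph{fence} is a connected set $U$, with $v\in U\subset\Lambda$ and with connected complement, whose boundary edges are all cuts of one parity. By Claim~\ref{clm:cutset}, they are cuts at a single level, the level of $U$.

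Two fences $U$ and $U'$ of different parities are nested. Indeed, the boundary edges of $U$ and the short cycles linking them form a connected graph that contains no boundary edge of $U'$. If this graph lies inside $U'$, then $U\subset U'$, because the complement of $U'$ is connected and infinite. If it lies outside $U'$, then $U'\subset U$, because $U'$ is connected and contains $v$. In either case the larger fence also contains the boundary of the smaller.

A \emph{chain} is an increasing sequence of fences with alternating parities. Let $X$ be the length of a longest chain. It is a function of $F$.

\begin{lemma}\label{lem:chain}
$\Var f(v)\le16Q^2(\E X+1)$.
\end{lemma}

\begin{proof}
Condition on $F$ and fix a longest chain $U_1,\dots,U_X$, with levels $s_1,\dots,s_X$. Put $U_0=\{v\}$, $s_0=f(v)$, $U_{X+1}=\Lambda$ and $s_{X+1}=0$. For each $i$, the ends of the boundary edges of $U_i$ have values within $M$ of $s_i$.

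We claim that $|s_i-s_{i+1}|\le4Q$. Suppose, say, that $s_i>s_{i+1}+4Q$. Then the interval $(s_{i+1}+M,s_i-M)$ contains three consecutive levels. For each such level $s$, add to $U_i$ the $s$-clusters that meet $\partial U_i$, and then add the finite components of the complement. These clusters lie above $s$, so they stay inside $U_{i+1}$, and the result is a fence at level $s$. We obtain three nested fences of alternating parities between $U_i$ and $U_{i+1}$. Two of them can be inserted into the chain, a contradiction.

For $1\le j\le X$, reflecting $U_j$ about $s_j$ preserves $F$ and negates exactly the increments $s_{i-1}-s_i$ with $i\le j$. So, given $F$, the $X+1$ increments are orthogonal. Their sum is $f(v)$.
\end{proof}

\subsection{Fences are far apart}

Call $x$ \emph{safe} if $f(x)$ is at distance more than $M$ from every level. This depends only on $F(x)$, and no cut has a safe end.

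\begin{claim}\label{clm:safe}
There is $\varepsilon=\varepsilon(G,M)>0$ such that every $x\in\Lambda$ is safe with conditional probability at least $\varepsilon$, given $F$ at all other vertices.
\end{claim}

\begin{proof}
Suppose that $|f(x)-s|<M$ for a level $s$, say with $s>0$; the case $s<0$ is symmetric. Reflect the $s$-clusters above $s$ that contain $x$ or a neighbor of $x$. They avoid the ground. The neighbors of $x$ now have values in $(s-2M,s)$, so we may set $f(x)=s-M-\frac12$. This makes $x$ safe and does not change $F$ elsewhere. The map is at most $2M\cdot2^{\deg x}$-to-one: a preimage is determined by the old value at $x$ and the set of reflected neighbors.
\end{proof}

Chains can be built greedily from either side. Suppose that some fence of a given parity contains a connected set $A\ni v$. Then there is a smallest one: take all vertices reached from $A$ without crossing a cut of this parity, and add the finite components of the complement. Likewise, suppose that some fence of this parity lies in a set $A\subset\Lambda$ with connected complement. Then there is a largest one: delete all vertices reached from the complement of $A$ without crossing such a cut, and take the component of $v$.

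Starting from $\{v\}$ with either parity and then alternating, the first rule gives the \emph{inner fences}. Starting from $\Lambda$, the second gives the \emph{outer fences}. The event that a specified inner fence equals $U$ depends only on $F$ at the ends of edges that meet $U$. The event that a specified outer fence equals $U'$ depends only on $F$ at the ends of edges that meet the complement of $U'$. Call all remaining vertices \emph{hidden} for the pair $(U,U')$.

Let $L(U)=\lfloor c\log|U|\rfloor$, with $c>0$ so small that $\varepsilon^{L(U)}\ge|U|^{-1/8}$. Call $(U,U')$ \emph{close} if $|U|\ge(\log n)^{16}$ and at least $|U|^{1/4}$ disjoint paths, each with at most $L(U)$ vertices, join $U$ to the complement of $U'$.

\begin{lemma}\label{lem:close}
With probability at least $1-1/n$, there is no chain $U\subset U''\subset U'$ in which $U$ is an inner fence, $U'$ is an outer fence, and $(U,U')$ is close.
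\end{lemma}

\begin{proof}
There are at most $4n^2$ ways to specify the starting parities and the indices of $U$ and $U'$. Fix one, and condition on $U$, $U'$ and the values of $F$ at the vertices that are not hidden. If the pair is close, fix a family of paths as in the definition.

If $U''$ exists, then each path crosses one of its boundary edges. The inner end of this edge is hidden and is not safe. By Claim~\ref{clm:safe}, the conditional probability that each path has such a vertex is at most
\[
(1-\varepsilon^{L(U)})^{|U|^{1/4}}\le\exp(-|U|^{1/8})\le\exp(-\log^2n).
\]
A union bound completes the proof.
\end{proof}

\subsection{Counting the fences}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Since $X\le n$, it suffices by Lemma~\ref{lem:chain} to bound $X$ on the event of Lemma~\ref{lem:close}. Take a longest chain. Following its parities, we obtain inner fences $U_1\subset\dots\subset U_X$ and outer fences $U_1'\subset\dots\subset U_X'$ with $U_i\subset U_i'$. Moreover, $U_i'\subset U_{i+1}$. Indeed, these two fences are nested, and otherwise $U_1,\dots,U_{i+1},U_i',\dots,U_X'$ would be a longer chain.

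Let $i\le X-3$, and suppose that $U=U_i$ has at least $(\log n)^{16}$ vertices. The pair $(U,U_{i+2}')$ is not close. Let $Y$ be the union of a maximal family of disjoint paths with at most $L(U)$ vertices from $U$ to the complement of $U_{i+2}'$. Then $|Y|\le|U|^{1/3}$. Define
\[
D_0=U\setminus Y\qquad\text{and}\qquad D_{t+1}=(D_t\cup\partial D_t)\setminus Y.
\]
By maximality, $D_{L(U)-1}\subset U_{i+2}'\subset U_{i+3}$. Since $d\ge2$, inequality~\eqref{eq:iso} gives $|D_{t+1}|\ge|D_t|+\frac h2|D_t|^{1-1/d}$. Therefore, for some $c'>0$,
\[
|U_{i+3}|\ge|U_i|^{1+c'}\quad\text{if }d=\infty,\qquad
|U_{i+3}|^{1/d}\ge|U_i|^{1/d}+c'\log|U_i|\quad\text{if }d<\infty.
\]

If $d=\infty$, it follows that $O(\log\log n)$ of the $U_i$ have at least $(\log n)^{16}$ vertices. The same bound holds for the number of smaller ones, because $|U_{i+1}|\ge(1+h)|U_i|$. If $d<\infty$, at most $n^{1/(2d)}$ of the $U_i$ have fewer than $n^{1/(2d)}$ vertices, and the number of the others is $O(n^{1/d}/\log n)$.
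\end{proof}

\section{From symmetry to bounded variance}

We use the following fact~\cite{LN}. Let $(X_v)$ be a bounded process on a Cayley graph which is a \emph{factor of i.i.d.}, that is, an equivariant measurable function of independent identically distributed vertex labels. Then the average of $\mathrm{Cov}(X_v,X_w)$ over the neighbors $w$ of $v$ is at most $\lambda\Var X_v$.

\begin{proof}[Proof of Theorem~\ref{thm:cayley}]
Fix an integer $b\ge1$. For a finite set $\Lambda$, let $g$ be uniform among the $1$-Lipschitz functions from $\Lambda\cup\partial\Lambda$ to $\Z+\frac12$ with $|g|\le b+\frac12$ everywhere and $|g|=\frac12$ on $\partial\Lambda$. Put $X^\Lambda=|g|-\frac12$, extended by zero.

Let $\xi\colon V(H)\to\{0,\dots,b\}$ be $1$-Lipschitz and supported in $\Lambda$, and let $\omega(\xi)$ be the set of edges with an end at which $\xi>0$. Given $X^\Lambda=\xi$, the only constraint on the signs of $g$ is that they agree along $\omega(\xi)$. So $\Pr(X^\Lambda=\xi)$ is proportional to $2^{k(\omega(\xi))}$, where $k$ counts components in $\Lambda\cup\partial\Lambda$. We have
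\[
\omega(\xi\vee\xi')=\omega(\xi)\cup\omega(\xi')\qquad\text{and}\qquad\omega(\xi\wedge\xi')\subset\omega(\xi)\cap\omega(\xi'),
\]
and $k$ is decreasing and supermodular. Thus the law of $X^\Lambda$ satisfies the FKG lattice condition, and its single-site heat-bath updates are monotone. The update rule at a vertex of $\Lambda$ does not depend on $\Lambda$, since enlarging $\Lambda$ only adds isolated vertices. The dynamics is irreducible, because a positive maximum can always be lowered.

Give each vertex an independent Poisson clock on $(-\infty,0]$ with uniform marks. Use these to run the dynamics in $\Lambda$, starting from the zero function at time $-T$. The state at time $0$ increases with both $T$ and $\Lambda$. Letting $T\to\infty$ couples all the $X^\Lambda$ monotonically. Their limit $X$ as $\Lambda$ exhausts $H$ is a bounded $1$-Lipschitz factor of i.i.d. Averaging $\E(X_v-X_w)^2\le1$ over the neighbors $w$ of $v$ gives
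\[
2(1-\lambda)\Var X_v\le1.
\]

If $g(v)=s+\frac12$ for an integer $s\ge1$, then the $s$-cluster of $v$ avoids $\partial\Lambda$, and reflecting it respects the bound on $|g|$. Hence $\Pr(X^\Lambda_v=t)$ is nonincreasing in $t\ge0$, and the same holds for $X_v$. So the law of $X_v$ is a mixture of uniform laws on sets $\{0,\dots,j\}$. The second moment of each of these is at most four times its variance, and therefore
\[
\E(X^\Lambda_v)^2\le\E X_v^2\le4\Var X_v\le\frac2{1-\lambda}.
\]

Finally, fix $\Lambda$ and take $b\ge|\Lambda|$, so that the bound on $|g|$ is no restriction. The boundary values of $g+\frac12$ are nonnegative, so $g+\frac12$ stochastically dominates a uniform $f\in L_1(H,\Lambda)$. As the laws of $f$ and $g$ are both symmetric,
\[
\Var f(v)=2\,\E\max(f(v),0)^2\le2\,\E\max(g(v)+\tfrac12,0)^2=\E(X^\Lambda_v+1)^2\le\frac6{1-\lambda}.\qedhere
\]
\end{proof}

\end{document}
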